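# Ergodicity of the time-averaged squared displacement in diffusion with arbitrary resetting

Claude

*Autonomous unpublished manuscript*

## Abstract

Under Poissonian resetting, the time-averaged mean-squared displacement (TAMSD) of a diffusing particle converges to a constant that differs from the mean-squared displacement. We study the same observable for an arbitrary reset time distribution, for Brownian and fractional Brownian motion with or without drift. We reduce the TAMSD of a single trajectory to the sum of its squared reset jumps. This gives necessary and sufficient conditions for convergence to a constant, with no assumption on the moments or the tail of the reset times. Driftless Brownian motion is the only member of the family whose TAMSD can have a finite random limit. We find all such limits and all reset time distributions that produce them. For this process the ergodicity breaking parameter obeys $\liminf \mathrm{EB}\le 3/16$ and $\limsup \mathrm{EB}\le 9/16$ at long times under every renewal protocol, and both constants are attained. We also show that the known factor of two between the TAMSD and the mean-squared displacement characterizes Poissonian resetting, and we resolve the discontinuity at zero resetting rate into an exact crossover.

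## 1. Introduction

Stochastic resetting interrupts a random motion and returns it to its starting point. Since the work of Evans and Majumdar [1], it has become a standard model of non-equilibrium steady states and accelerated search [2], and it has been realized with optical tweezers [3]. Experiments of this kind record individual trajectories $x(t)$. A common way to analyze them is the TAMSD [4],

$$
\delta^2(\Delta,T)=\frac1{T-\Delta}\int_0^{T-\Delta}[x(t+\Delta)-x(t)]^2\,dt, \tag{1}
$$

where $\Delta$ is the lag time and $T$ is the observation time.

Stojkoski, Sandev, Kocarev and Pal [5] studied diffusion with drift $\mu$ and noise amplitude $\sigma$, reset at a constant rate $r$. They computed its autocorrelation function, extending the driftless result of Ref. [6], and obtained

$$
\lim_{T\to\infty}\delta^2(\Delta,T)=2\Big(\frac{\mu^2}{r^2}+\frac{\sigma^2}{r}\Big)\big(1-e^{-r\Delta}\big). \tag{2}
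$$

This exceeds the mean-squared displacement (MSD) $\langle x^2(\Delta)\rangle$, by a factor of two when $\mu=0$, and it is discontinuous at $r=0$. They left open the case of arbitrary reset time distributions, the ergodicity breaking (EB) parameter, and non-Markovian motion.

Much more is now known for Poissonian resetting. Wang *et al.* [7] treated fractional Brownian motion and found a maximum of EB at intermediate rates. References [8, 9] showed that the mismatch with the MSD disappears when the TAMSD is compared with the stationary mean-squared increment, and Ref. [9] notes that this extends to reset times of finite mean. For the Brownian gyrator, Majumdar *et al.* [10] identified the contribution of the reset jumps at short lags and found that EB vanishes as $1/T$. The non-ergodicity expressed by (2) therefore does not mean that long trajectories differ from one another.

For non-Poissonian resetting, position distributions [11] and ensemble correlation functions [12] are available. Ergodic transitions have been found for time averages of the form $T^{-1}\int_0^T f(x(t))\,dt$ under power-law resetting [13–15]. The TAMSD is not of this form, because its integrand connects points on opposite sides of a reset. To our knowledge, its limiting distribution under heavy-tailed resetting has not been obtained.

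Here we determine exactly when long trajectories do differ, for every reset time distribution. For Brownian motion we also find every possible limit law and sharp bounds on the scatter. The sum of squared jumps that controls the problem is a coupled continuous-time random walk of the "wait-first" type. We take the transform methods for its scaling limit from the theory of Lévy walks [16, 17]. The role of regular variation parallels the Dynkin–Lamperti theorem [18] and Breiman's theorem on randomly weighted averages [19]. Our contributions are the reduction of the TAMSD to this walk, the resulting classification, and the bounds on EB.

Section 2 describes the model and the reset times. Section 3 carries out the reduction by the law of total expectation. Section 4 states and proves the ergodic properties, and Section 5 concludes. Two appendices derive the scaling limits.

## 2. Diffusion with arbitrary resetting

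### 2.1 Solution along a single trajectory

The reset-free motion and its second moment are

$$
y(t)=\mu t+\sigma B_H(t),\qquad v(t)=\langle y^2(t)\rangle=\mu^2t^2+\sigma^2t^{2H}. \tag{3}
$$

Here $\sigma>0$ and $B_H$ is standard fractional Brownian motion with $0<H<1$. The model of Ref. [5] has $H=1/2$. At long times $v(t)$ grows as $t^\gamma$, where

$$
\gamma=2\ \text{ if }\mu\neq0,\qquad \gamma=2H\ \text{ if }\mu=0 .
$$

Thus $\gamma=1$ means driftless Brownian motion.

The intervals $\tau_1,\tau_2,\dots$ between resets are independent copies of an arbitrary random variable $\tau\in(0,\infty)$. Resets occur at $T_i=\tau_1+\dots+\tau_i$, with $T_0=0$. Let $N(t)$ be the number of resets in $(0,t]$, and let $t_l(t)=T_{N(t)}$ be the time of the last one. Each reset returns the particle to the origin and erases its memory, so that

$$
x(t)=y_{N(t)+1}\big(t-t_l(t)\big). \tag{4}
$$

The $y_i$ are independent copies of $y$, independent of the reset times.

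The $i$-th reset removes a displacement $J_i=y_i(\tau_i)$. We write

$$
J_i=\mu\tau_i+\sigma\tau_i^HZ_i,\qquad Q(T)=\sum_{i\le N(T)}J_i^2, \tag{5}
$$

where the $Z_i$ are independent standard normal variables, independent of the $\tau_i$. Below, sums without a stated upper limit run over indices up to $N(T)$.

### 2.2 General reset time distribution

Define

$$
S(t)=P(\tau>t),\qquad m(t)=\int_0^tS(u)\,du,\qquad \Phi(s)=1-\langle e^{-s\tau}\rangle .
$$

A positive function $f$ is *regularly varying* with index $\theta$ if $f(kt)/f(t)\to k^\theta$ for every $k>0$. It is *slowly varying* if $\theta=0$. We use three classical facts [18, 20].

- **(F1)** $N(T)/T\to1/\langle\tau\rangle$ almost surely and in mean, with $1/\infty=0$.
- **(F2)** If $\langle\tau\rangle=\infty$, then $\langle N(T)-N(T-\Delta)\rangle\to0$. This is the renewal theorem, and it covers lattice distributions too.
- **(F3)** For $0\le\alpha\le1$, $m$ is regularly varying at infinity with index $1-\alpha$ if and only if $\Phi$ is regularly varying at zero with index $\alpha$. For $\alpha<1$ this is equivalent to regular variation of $S$ with index $-\alpha$, and then $\Phi(1/t)\sim\Gamma(1-\alpha)S(t)$.

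**Moments.** Let $\mathcal L$ denote the Laplace transform from $T$ to $s$, and put

$$
a(s)=\frac{s\Phi'(s)}{\Phi(s)},\qquad b(s)=-\frac{s^2\Phi''(s)}{\Phi(s)} .
$$

Since $\Phi$ is increasing and concave with $\Phi(0)=0$, we have $0\le a\le1$ and $b\ge0$. The indicator of $i\le N(T)$ has transform $e^{-sT_i}/s$. Averaging and summing the resulting geometric series gives

$$
\mathcal L\langle t_l\rangle=\frac{a}{s^2},\qquad
\mathcal L\Big\langle\sum_i\tau_i^2\Big\rangle=\frac{b}{s^3},\qquad
\mathcal L\Big\langle\sum_{i\ne j}\tau_i\tau_j\Big\rangle=\frac{2a^2}{s^3}. \tag{6}
$$

Differentiating $a$ gives the identity

$$
s\,a'(s)=a(1-a)-b. \tag{7}
$$

Finally, $\ln[\Phi(ks)/\Phi(s)]=\int_1^ka(us)\,du/u$. With (6) and (F3), this yields a known part of the Dynkin–Lamperti theorem:

$$
\frac{\langle t_l(T)\rangle}{T}\to\alpha\ \Longrightarrow\ \lim_{s\to0}a(s)=\alpha\ \Longrightarrow\ m\text{ is regularly varying with index }1-\alpha . \tag{8}
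$$

## 3. The law of total expectation for the TAMSD

As in Ref. [5], we first average over the noise at fixed reset times. We denote this average by $\langle\cdot\rangle_y$.

### 3.1 Reduction to the reset jumps

Let $D(t)=x(t+\Delta)-x(t)$. Split $[0,T-\Delta]$ into the set $\mathcal R$ of times $t$ for which $(t,t+\Delta]$ contains a reset, and its complement $\mathcal F$. Then $|\mathcal R|\le\Delta N(T)$ and

$$
\Big(1-\frac\Delta T\Big)\delta^2(\Delta,T)=U_T+V_T,\qquad
U_T=\frac1T\int_{\mathcal F}D^2dt,\quad V_T=\frac1T\int_{\mathcal R}D^2dt. \tag{9}
$$

**Windows without a reset.** On $\mathcal F$, $D(t)$ is an increment of one of the $y_i$. Two increments of the same $y_i$ separated by a time $u$ have covariance

$$
k(u)=\tfrac{\sigma^2}{2}\big(|u+\Delta|^{2H}+|u-\Delta|^{2H}-2|u|^{2H}\big).
$$

Their squares have covariance $C(u)=2k^2(u)+4\mu^2\Delta^2k(u)$, which vanishes as $u\to\infty$. Increments of different $y_i$ are independent. Hence

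$$
0\le v(\Delta)-\langle U_T\rangle_y\le v(\Delta)\frac{\Delta[N(T)+1]}{T},\qquad
\mathrm{var}_y[U_T]\le\frac2T\int_0^T|C(u)|\,du\to0. \tag{10}
$$

**Windows with a reset.** For $t\in\mathcal R$ and $i=N(t)+1$,

$$
D(t)=-J_i+e(t),\qquad e(t)=\big[y_i(\tau_i)-y_i(t-T_{i-1})\big]+x(t+\Delta).
$$

Both terms of $e(t)$ are free increments over times at most $\Delta$, however many resets the window contains. Therefore $\langle e^2(t)\rangle_y\le4v(\Delta)$.

Next, $\int_{\mathcal R}J^2_{N(t)+1}dt=\sum_iw_iJ_i^2$. The weights satisfy $0\le w_i\le\min(\tau_i,\Delta)$, with equality on the right when $T_i\le T-\Delta$. It follows that

$$
\Delta\, Q(T-\Delta)-K\le\sum_iw_iJ_i^2\le\Delta\, Q(T),\qquad K=\Delta\sum_iJ_i^2\,\mathbf 1_{\{\tau_i<\Delta\}},
$$

and $\langle K\rangle_y\le\Delta\, v(\Delta)N(T)$. Set $\varepsilon_T=(K/T)^{1/2}+(T^{-1}\int_{\mathcal R}e^2dt)^{1/2}$. The triangle inequality in $L^2(\mathcal R)$ gives

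$$
\sqrt{\frac{\Delta\, Q(T-\Delta)}T}-\varepsilon_T\le\sqrt{V_T}\le\sqrt{\frac{\Delta\, Q(T)}T}+\varepsilon_T,\qquad
\langle\varepsilon_T^2\rangle\le9v(\Delta)\frac{\Delta\langle N(T)\rangle}{T}. \tag{11}
$$

The estimates (10) and (11) hold for every reset time distribution and every $T>\Delta$.

**Infinite mean.** Suppose $\langle\tau\rangle=\infty$. Then $\langle N(T)\rangle/T\to0$ by (F1), and $P[Q(T)\neq Q(T-\Delta)]\to0$ by (F2). Thus

$$
U_T\to v(\Delta),\qquad \sqrt{V_T}-\sqrt{\Delta\, Q(T)/T}\to0\qquad\text{in probability}. \tag{12}
$$

Call a family $X_T\ge0$ *tight* if $\limsup_{T\to\infty}P(X_T>A)\to0$ as $A\to\infty$. By (12), the TAMSD is tight if and only if $Q(T)/T$ is tight. In that case

$$
\delta^2(\Delta,T)-v(\Delta)-\Delta\,\frac{Q(T)}{T}\to0\qquad\text{in probability}. \tag{13}
$$

### 3.2 Moments for Brownian motion

For $\gamma=1$ put

$$
\xi_T=\frac{\delta^2(\Delta,T)}{\sigma^2\Delta},\qquad Y_T=\frac{Q(T)}{\sigma^2T}=\frac1T\sum_i\tau_iZ_i^2 .
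$$

Averaging first over the $Z_i$ gives

$$
h(T)\equiv\langle Y_T\rangle=\frac{\langle t_l(T)\rangle}{T},\qquad
\mathrm{var}[Y_T]=\frac{\mathrm{var}[t_l(T)]+2\langle\sum_i\tau_i^2\rangle}{T^2}. \tag{14}
$$

On $\mathcal F$ we have $\langle D^2\rangle_y=\sigma^2\Delta$, and on $\mathcal R$ we have $\langle D^2\rangle_y\le\sigma^2(\tau_{N(t)+1}+\Delta)$. So $\langle\xi_T\rangle_y\le1+T/(T-\Delta)\le3$ for $T\ge2\Delta$.

At fixed reset times $D(t)$ is a centered Gaussian, so $\langle D^6\rangle_y=15\langle D^2\rangle_y^3$. Minkowski's inequality then gives, for every reset time distribution and $T\ge2\Delta$,

$$
\langle\xi_T^3\rangle\le15\cdot3^3,\qquad\langle Y_T^3\rangle\le15. \tag{15}
$$

For these variables, convergence in distribution therefore implies convergence of the first two moments. When $\langle\tau\rangle=\infty$, (13) also strengthens to

$$
\big\langle(\xi_T-1-Y_T)^2\big\rangle\to0. \tag{16}
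$$

## 4. Ergodic properties of diffusion with arbitrary resetting

### 4.1 Definitions and results

Fix any $\Delta>0$. We call the TAMSD *self-averaging* if it converges in probability to a finite constant as $T\to\infty$. Its scatter is measured by [4]

$$
\mathrm{EB}(T)=\frac{\mathrm{var}[\delta^2(\Delta,T)]}{\langle\delta^2(\Delta,T)\rangle^2}.
$$

The following statements hold for every reset time distribution.

**Result 1 (self-averaging).**

| Reset-free motion | The TAMSD is self-averaging if and only if | Otherwise it is |
|---|---|---|
| $\gamma<1$ (subdiffusion) | always | – |
| $\gamma=1$ (Brownian motion) | $m$ or $S$ is slowly varying | tight, but EB does not tend to 0 |
| $\gamma>1$ (drift or superdiffusion) | $\langle\tau^\gamma\rangle<\infty$ or $S(t^2)/S(t)\to1$ | not tight |

A finite mean reset time is a special case of slowly varying $m$.

**Result 2 (all limit laws for Brownian motion).** *Let $\gamma=1$. The following are equivalent:*

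*(a) the TAMSD converges in distribution;*

*(b) its ensemble average converges;*

*(c) $m$ is regularly varying with index $1-\alpha$ for some $\alpha\in[0,1]$.*

*If they hold and $\langle\tau\rangle=\infty$, then*

$$
\delta^2(\Delta,T)\xrightarrow{d}\sigma^2\Delta\,(1+Y),\qquad
\Big\langle\frac1{1+\lambda Y}\Big\rangle=\frac1{\langle(1+\lambda Z^2)^\alpha\rangle}\quad(\lambda\ge0), \tag{17}
$$

*where $Z$ is standard normal. Moreover,*

$$
\langle\delta^2(\Delta,T)\rangle\to(1+\alpha)\,\sigma^2\Delta,\qquad
\mathrm{EB}(T)\to\frac{3\alpha(1-\alpha)}{2(1+\alpha)^2}. \tag{18}
$$

**Result 3 (universal bounds).** *Let $\gamma=1$. Then $\mathrm{EB}(T)\to0$ if and only if $m$ or $S$ is slowly varying. In all cases*

$$
\liminf_{T\to\infty}\mathrm{EB}(T)\le\frac3{16},\qquad\limsup_{T\to\infty}\mathrm{EB}(T)\le\frac9{16}, \tag{19}
$$

*and each bound is attained by some reset time distribution.*

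Sections 4.2 and 4.3 prove Results 1 and 2, apart from the statement on EB in the table. That statement is part of Result 3, which is proved in Section 4.4.

### 4.2 TAMSD for a finite mean reset time

#### 4.2.1 The long time limit

The integral $I_i=\int_{T_{i-1}}^{T_i}D^2dt$ is the same function of $(\tau_j,y_j)_{j\ge i}$ for every $i$. The $I_i$ thus form a nonnegative stationary ergodic sequence. Birkhoff's theorem and (F1) give $\delta^2(\Delta,T)\to\delta^2(\Delta)\equiv\langle I_1\rangle/\langle\tau\rangle$ almost surely, also when $\langle I_1\rangle=\infty$.

To compute $\langle I_1\rangle$, consider a window that starts a time $u\le\min(\tau_1,\Delta)$ before the first reset. It begins at $y_1(\tau_1-u)$ and ends at an independent copy of $x(\Delta-u)$. Writing $M_k(t)=\langle x^k(t)\rangle$ and $z_+=\max(z,0)$, we obtain

$$
\langle\tau\rangle\,\delta^2(\Delta)=v(\Delta)\langle(\tau-\Delta)_+\rangle+\Big\langle\int_0^{\min(\tau,\Delta)}\!\big[v(\tau-u)-2\mu(\tau-u)M_1(\Delta-u)+M_2(\Delta-u)\big]du\Big\rangle. \tag{20}
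$$

Since $|M_1(t)|\le|\mu|t$ and $M_2(t)\le v(t)$, this is finite exactly when $\langle\tau^\gamma\rangle<\infty$. That condition is automatic for $\gamma\le1$. For $\gamma=1$, (15) also gives convergence of the mean and $\mathrm{EB}\to0$. This proves Results 1–3 for a finite mean. For $H=1/2$ and exponential $\tau$, (20) reduces to (2).

#### 4.2.2 The factor of two

Let $\gamma=1$. By (6), $M_2(t)=\sigma^2[t-\langle t_l(t)\rangle]$ has Laplace transform $\sigma^2(1-a)/s^2$. The last term of (20) is the convolution of $S$ with $M_2$. Its transform is $\sigma^2(\Phi-s\Phi')/s^3$, so it equals $\sigma^2\int_0^\Delta uS(u)\,du$. Adding the other terms gives

$$
\delta^2(\Delta)=\frac{2\sigma^2}{\langle\tau\rangle}\int_0^\infty\min(u,\Delta)\,S(u)\,du. \tag{21}
$$

The transform of (21) in $\Delta$ is $2\sigma^2[1-\Phi/(s\langle\tau\rangle)]/s^2$. So $\delta^2(\Delta)=2\langle x^2(\Delta)\rangle$ holds at all lags if and only if $a=\Phi/(s\langle\tau\rangle)$, that is, $\Phi'/\Phi^2=1/(\langle\tau\rangle s^2)$. Since $\Phi(\infty)=1$, the only solution is $\Phi=s/(s+r)$ with $r=1/\langle\tau\rangle$.

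Among protocols with a finite mean, *the factor of two found in Ref. [5] therefore holds at all lags only for Poissonian resetting.*

### 4.3 TAMSD for an infinite mean reset time

#### 4.3.1 Subdiffusion

For $\gamma<1$, Hölder's inequality gives $\langle Q\rangle_y=\sigma^2\sum_i\tau_i^\gamma\le\sigma^2N(T)^{1-\gamma}T^\gamma$. Hence $\langle Q\rangle/T\le\sigma^2(\langle N(T)\rangle/T)^{1-\gamma}\to0$. By (13), the TAMSD converges to the reset-free value $v(\Delta)$.

#### 4.3.2 Brownian motion

In Result 2, (a) implies (b) by (15). If (b) holds, then (16) shows that $h(T)$ converges to some $\alpha\in[0,1]$, and (8) gives (c). If (c) holds, Appendix 1 shows that $Y_T$ converges in distribution to the variable $Y$ of (17), and (16) gives (a).

Expanding (17) to second order in $\lambda$ yields

$$
\langle Y\rangle=\alpha,\qquad\mathrm{var}[Y]=\tfrac32\alpha(1-\alpha),
$$

which proves (18). The limit is constant only if $\alpha=0$ or $\alpha=1$. In the first case $S$ is slowly varying and the limit is $\sigma^2\Delta$. In the second $m$ is slowly varying and the limit is $2\sigma^2\Delta$. This proves the criterion in the second row of Result 1. Tightness follows from (15).

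For $0<\alpha<1$ the density of $Y$ follows by Stieltjes inversion, as in Ref. [16]. Equation (17) says

$$
\big\langle(z+Y)^{-1}\big\rangle=\frac{z^{\alpha-1}}{\langle(z+Z^2)^\alpha\rangle}.
$$

There is no atom at zero, because $z$ times this expression vanishes as $z\to0^+$. The expression has continuous boundary values at $z=-q+i0$ for $q>0$. Taking $-1/\pi$ times their imaginary part gives

$$
f_Y(q)=\frac{\sin\pi\alpha}{\pi}\,\frac{q^{\alpha-1}P_+}{P_+^2+2P_+P_-\cos\pi\alpha+P_-^2},\qquad P_\pm=\big\langle[\pm(Z^2-q)]_+^\alpha\big\rangle. \tag{22}
$$

The apparent diffusivity of a long trajectory is thus a random multiple $1+Y$ of the true one. This happens even though the fraction of windows containing a reset tends to zero.

#### 4.3.3 Drift and superdiffusion

Let $\gamma>1$. By monotonicity and iteration, the condition

$$
S(t^2)/S(t)\to1 \tag{23}
$$

is unchanged if the exponent 2 is replaced by any other exponent greater than one. It implies that $S$ is slowly varying, but is stronger: it holds for $S\sim1/\ln\ln t$ and fails for $S\sim1/\ln t$.

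For a threshold $L$, let $\nu$ be the index of the first interval longer than $L$. Then $P(\tau_\nu>t)=S(t)/S(L)$ for $t\ge L$.

**Condition (23) is sufficient.** Take $L=T^{1/\gamma}$. Then $\tau_\nu>T$ with probability tending to one, and in that event $Q(T)\le\sum_{i=1}^{\nu-1}J_i^2$. Splitting the range of $\tau$ at $\sqrt L$, we find

$$
\Big\langle\sum_{i=1}^{\nu-1}J_i^2\Big\rangle=\frac{\langle v(\tau)\mathbf 1_{\{\tau\le L\}}\rangle}{S(L)}\le\frac{v(\sqrt L)}{S(L)}+v(L)\Big[\frac{S(\sqrt L)}{S(L)}-1\Big].
$$

The first term is $o(T)$ because $v(\sqrt L)=O(\sqrt T)$ and $S$ is slowly varying. The second is $o(T)$ by (23), since $v(L)=O(T)$. So $Q(T)/T\to0$ in probability, and the TAMSD converges to $v(\Delta)$.

**Condition (23) is necessary, even for tightness.** Suppose $Q(T)/T$ is tight. There are a constant $\kappa>0$ and independent fair Bernoulli variables $\chi_i$, independent of the reset times, such that $J_i^2\ge\kappa\tau_i^\gamma\chi_i$. For $\mu\neq0$, let $\chi_i$ indicate that $\mu Z_i>0$. For $\mu=0$, let it indicate that $Z_i^2$ exceeds its median.

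By the symmetry $\chi_i\to1-\chi_i$, we have $Q\ge\frac\kappa2\sum_i\tau_i^\gamma$ with conditional probability at least $1/2$. Hence $T^{-1}\sum_i\tau_i^\gamma$ is tight. Hölder's inequality and (F1) then give

$$
\frac{t_l(T)}T\le\Big(\frac{N(T)}T\Big)^{1-1/\gamma}\Big(\frac1T\sum_i\tau_i^\gamma\Big)^{1/\gamma}\to0\qquad\text{in probability}.
$$

Since $t_l\le T$, also $\langle t_l\rangle/T\to0$. By (8) and (F3), $S$ is slowly varying.

Now fix $A>0$ and take $L=(AT)^{1/\gamma}$, which is less than $T/2$ for large $T$. With probability tending to one, $t_l(T)\le T/2$. The interval covering $T$ is then longer than $L$, so $T_{\nu-1}\le T/2$. If also $\tau_\nu\le T/2$, the $\nu$-th interval is completed by time $T$ and $\sum_i\tau_i^\gamma>AT$. Therefore

$$
P\Big(\frac1T\sum_i\tau_i^\gamma>A\Big)\ge1-\frac{S(T/2)}{S(L)}-o(1)=1-\frac{S(T)}{S(T^{1/\gamma})}-o(1),
$$

where the last step uses slow variation. Letting $T\to\infty$ and then $A\to\infty$ gives (23). This proves the third row of Result 1.

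### 4.4 The ergodicity breaking parameter

It remains to prove Result 3 for $\langle\tau\rangle=\infty$. By (15) and (16),

$$
\mathrm{EB}(T)=\frac{\mathrm{var}[Y_T]}{[1+h(T)]^2}+o(1). \tag{24}
$$

#### 4.4.1 When EB vanishes

If $m$ or $S$ is slowly varying, then $\mathrm{EB}\to0$ by (18). Conversely, suppose $\mathrm{EB}\to0$. Then $\langle\sum_i\tau_i^2\rangle=o(T^2)$ by (14), so $b(s)\to0$ as $s\to0$ by (6). In the variable $u=-\ln s$, equation (7) reads

$$
\frac{da}{du}=-a(1-a)+b .
$$

Fix $0<\epsilon<1/2$. For large $u$, we have $da/du\le-\epsilon(1-\epsilon)/2$ whenever $\epsilon\le a\le1-\epsilon$. So if $a\le1-\epsilon$ at some large $u$, then $a$ falls below $\epsilon$ and stays there. Hence either $a\to1$ or $a\to0$. By (8) and (F3), either $m$ or $S$ is slowly varying.

#### 4.4.2 The bound 3/16

Since EB need not converge, we average over the observation time with a normalized weight:

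$$
G_s[f]=\frac{s^3}2\int_0^\infty T^2e^{-sT}f(T)\,dT .
$$

Write $p=sa'(s)$. Equation (6) gives $G_s[h]=a-p/2$ and $G_s[\langle Y_T^2\rangle]=a^2+3b/2$. Eliminating $b$ with (7) yields

$$
G_s\big[\langle(1+Y_T)^2\rangle\big]=(1+a)^2+\tfrac32a(1-a)-\tfrac52p. \tag{25}
$$

Suppose that $\liminf\mathrm{EB}>c>3/16$. By (24), $\langle(1+Y_T)^2\rangle\ge(1+c)(1+h)^2$ for all large $T$. Both sides are bounded, and the weight of any bounded range of $T$ vanishes as $s\to0$. By Jensen's inequality, (25) is therefore at least

$$
(1+c)\big(1+a-\tfrac p2\big)^2-o(1)\ \ge\ (1+c)\big[(1+a)^2-(1+a)p\big]-o(1).
$$

Rearranging gives

$$
\big[(1+c)(1+a)-\tfrac52\big]\,p\ \ge\ \big(c-\tfrac3{16}\big)(1+a)^2+\tfrac3{16}(1-3a)^2-o(1).
$$

The left side is the derivative with respect to $\ln s$ of the bounded function $\frac12(1+c)(1+a)^2-\frac52a$. The right side exceeds a positive constant for all small $s$. Integrating over a half-line in $\ln s$ gives a contradiction.

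This proves the first bound in (19). By (18), it is attained when $S(t)\propto t^{-1/3}$ at long times.

#### 4.4.3 The bound 9/16

Since $\sum_i\tau_i^2\le t_l^2\le Tt_l$, equation (14) gives

$$
\mathrm{var}[Y_T]\le3h-h^2=\tfrac9{16}(1+h)^2-\tfrac1{16}(5h-3)^2 .
$$

With (24), this proves the second bound.

To attain it, let $\tau$ equal $\theta_k=e^{k^2}$ with probability $\frac35(\frac25)^{k-1}$ for $k\ge1$. Observe at the times $T=(1+1/k)\theta_k$. The time before the first interval of length at least $\theta_k$ has mean at most $(5/2)^{k-1}\theta_{k-1}=o(\theta_k/k)$.

With probability $3/5$ that interval equals $\theta_k$. It is then completed before $T$ with probability tending to one, and it covers all but a vanishing fraction of $[0,T]$. Otherwise it is longer than $T$. Along these times $Y_T$ therefore converges in distribution to a variable equal to $Z^2$ with probability $3/5$ and to zero otherwise. Its mean is $3/5$ and its variance is $36/25$, so $\mathrm{EB}\to(36/25)/(8/5)^2=9/16$. This completes the proof of Results 1–3.

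### 4.5 Growth of the TAMSD under power-law resetting

When the TAMSD is not tight, the reduction also gives its growth. Let $\gamma>1$ and $S(t)\sim(\tau_0/t)^\alpha$. Put $\zeta=\mu^2$ if $\mu\ne0$, and $\zeta=\sigma^2Z^2$ if $\mu=0$. Appendix 2 derives two regimes.

For $1<\alpha<\gamma$, with $\beta=\alpha/\gamma$,

$$
\frac{\delta^2(\Delta,T)}{\Delta\,T^{\gamma/\alpha-1}}\xrightarrow{d}X,\qquad
\langle e^{-\lambda X}\rangle=\exp\Big[-\frac{\Gamma(1-\beta)\,\tau_0^\alpha\langle\zeta^\beta\rangle}{\langle\tau\rangle}\,\lambda^\beta\Big]. \tag{26}
$$

For $0<\alpha<1$,

$$
\frac{\delta^2(\Delta,T)}{\Delta\,T^{\gamma-1}}\xrightarrow{d}X, \tag{27}
$$

where $X$ is now the non-constant variable determined by (A2) and (A3).

In particular, for diffusion with $1<\alpha<2$, an arbitrarily weak drift changes a self-averaging TAMSD into one that grows as $T^{2/\alpha-1}$ with a random amplitude.

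### 4.6 The discontinuity at zero resetting rate

For Brownian motion, (2) tends to $2\sigma^2\Delta$ as $r\to0$, while the reset-free value is $\sigma^2\Delta$ [5]. To resolve this jump, let $T\to\infty$ and $r\to0$ with $\rho=rT$ and $\Delta$ fixed.

Both $\Delta\langle N(T)\rangle/T$ and the probability of a reset in $(T-\Delta,T]$ are at most $r\Delta\to0$. The estimates (10), (11) and (15) hold for every reset time distribution, so (16) holds in this limit too. The law of $Y_T$ depends only on $\rho$.

Here $a=r/(r+s)$ and $b=2rs/(r+s)^2$. Inverting (6) gives

$$
\rho\langle Y_T\rangle=\rho-1+e^{-\rho},\qquad\rho^2\langle Y_T^2\rangle=\rho^2+2\rho-6+(4\rho+6)e^{-\rho}.
$$

Consequently

$$
\frac{\langle\delta^2\rangle}{\sigma^2\Delta}\to2-\frac{1-e^{-\rho}}\rho,\qquad
\mathrm{EB}\to\frac{4\rho-7+(2\rho+8)e^{-\rho}-e^{-2\rho}}{(2\rho-1+e^{-\rho})^2}. \tag{28}
$$

The mean passes smoothly from 1 to 2. The EB parameter behaves as $\rho$ for small $\rho$ and as $1/\rho$ for large $\rho$. Equation (28) is thus an exact scaling form, at $H=1/2$, for the non-monotonic dependence on $r$ reported in Ref. [7].

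## 5. Conclusion

We have determined when the TAMSD is self-averaging under an arbitrary renewal resetting protocol, for Brownian and fractional Brownian motion with any drift. When the mean reset time is infinite, the answer depends on how the sum of squared reset jumps compares with the observation time. For subdiffusion the sum is negligible. With drift or superdiffusion it destroys tightness, unless the tail is heavy enough to satisfy (23). For Brownian motion the two can be of the same order, which produces the random limits (17). No protocol can keep the Brownian EB parameter above a level greater than $3/16$ at all long times, although values approaching $9/16$ can recur.

We have not derived the growth rates at the marginal exponents $\alpha=1$ and $\alpha=\gamma$ for $\gamma>1$, although Result 1 covers these cases. Our proofs also assume instantaneous resets that erase the memory of the noise. Since the jumps drive the effects found here, returns at finite speed are a natural next problem.

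## Appendix 1. Scaling limit of the squared jumps

Let $\gamma\ge1$, and let $\Phi$ be regularly varying at zero with index $\alpha$. Suppose that for all $s,\lambda>0$ the following limit exists and is finite:

$$
\Psi(s,\lambda)=\lim_{\ell\to\infty}\frac{1-\langle e^{-s\tau/\ell-\lambda J^2/\ell^\gamma}\rangle}{\Phi(1/\ell)}. \tag{A1}
$$

Note that $\Psi\ge s^\alpha>0$. We show that $Q(T)/T^\gamma$ converges in distribution to a variable $X$ satisfying

$$
\int_0^\infty e^{-st}\big\langle e^{-\lambda t^\gamma X}\big\rangle\,dt=\frac{s^{\alpha-1}}{\Psi(s,\lambda)}. \tag{A2}
$$

The family is tight. Indeed, $v(t)\le\mathrm{const}\,(1+t^\gamma)$ gives $\langle Q(T)\rangle\le\mathrm{const}\,(\langle N(T)\rangle+T^\gamma)=O(T^\gamma)$.

Summing over the number of resets gives the Montroll–Weiss formula

$$
\mathcal L\langle e^{-\lambda Q}\rangle=\frac{\Phi(s)}{s\,[1-\langle e^{-s\tau-\lambda J^2}\rangle]} .
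$$

Hence the Laplace transform in $t$ of $F_\ell(t)=\langle e^{-\lambda Q(\ell t)/\ell^\gamma}\rangle$ tends to the right side of (A2). Each $F_\ell$ is nonincreasing with values in $[0,1]$. By Helly's selection theorem and uniqueness of Laplace transforms, $F_\ell(t)$ converges for all $t$ outside a countable set.

For $\lambda=1$ and $T=\ell t$, we have $F_\ell(t)=\langle e^{-t^\gamma Q(T)/T^\gamma}\rangle$. So the Laplace transforms of the tight family $Q(T)/T^\gamma$ converge on a dense set of arguments, and all its subsequential limits coincide. Dominated convergence then gives (A2).

For Brownian motion $J^2=\sigma^2\tau Z^2$, and the numerator of (A1) equals $\langle\Phi((s+\lambda\sigma^2Z^2)/\ell)\rangle$. Monotonicity and concavity give $\Phi(k/\ell)\le\max(1,k)\,\Phi(1/\ell)$. Dominated convergence therefore yields $\Psi=\langle(s+\lambda\sigma^2Z^2)^\alpha\rangle$ for every $\alpha\in[0,1]$. Setting $s=1$ and $X=\sigma^2Y$ in (A2) gives the transform in (17).

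## Appendix 2. Growth laws for drift and superdiffusion

**The case $1<\alpha<\gamma$.** We have $P(J^2>z)\sim\tau_0^\alpha\langle\zeta^\beta\rangle z^{-\beta}$. For $\mu=0$ this follows from $P(J^2>z)=\langle S((z/\zeta)^{1/\gamma})\rangle$ by dominated convergence. For $\mu\ne0$ the term $\sigma\tau^HZ$ has tail exponent $\alpha/H>\alpha$, so $\mu\tau$ determines the tail of $J$.

Since $\beta<1$, the stable limit theorem [20] shows that $n^{-1/\beta}\sum_{i=1}^nJ_i^2$ converges in distribution. The limit has Laplace transform $\exp[-\Gamma(1-\beta)\tau_0^\alpha\langle\zeta^\beta\rangle\lambda^\beta]$.

By (F1), for any $\epsilon>0$, both $Q(T)$ and $Q(T-\Delta)$ eventually lie between the partial sums with $n=\lfloor(1\pm\epsilon)T/\langle\tau\rangle\rfloor$. After division by $T^{1/\beta}$, both therefore converge to the variable $X$ of (26). By (10) and (11), $U_T$ and $\varepsilon_T$ are tight, so they are negligible on the diverging scale $T^{1/\beta-1}$. Equations (9) and (11) now give (26).

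**The case $0<\alpha<1$.** We evaluate (A1), using $\Phi(1/\ell)\sim\Gamma(1-\alpha)S(\ell)$. On $u>\epsilon$, the finite measures $P(\tau/\ell\in du)/S(\ell)$ converge weakly to $\alpha u^{-1-\alpha}du$. For $\tau=\ell u$, we have $J^2/\ell^\gamma\to\zeta u^\gamma$ locally uniformly in $u$.

By $1-e^{-z}\le z$, the range $\tau\le\epsilon\ell$ contributes $O(\epsilon^{1-\alpha}+\epsilon^{\gamma-\alpha})$ as $\ell\to\infty$. Letting $\epsilon\to0$ gives

$$
\Psi(s,\lambda)=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty\Big(1-e^{-su}\big\langle e^{-\lambda\zeta u^\gamma}\big\rangle\Big)\frac{du}{u^{1+\alpha}}. \tag{A3}
$$

Appendix 1 and (12) then give (27).

Finally, $X$ is not constant. It is not identically zero, because $\Psi(s,\lambda)>s^\alpha$. If it were a positive constant, the left side of (A2) would be $O(\lambda^{-1/\gamma})$ as $\lambda\to\infty$. But $\Psi(s,\lambda)\le s^\alpha+\mathrm{const}\,\lambda^{\alpha/\gamma}$, so the right side is at least of order $\lambda^{-\alpha/\gamma}$. This is impossible for $\alpha<1$.
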